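\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\title{\bf Form factors of the half-infinite XXZ spin chain\\ with a general boundary: determinant representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The massive half-infinite XXZ spin chain is studied for a boundary field of arbitrary direction. Within the vertex operator approach, the $N$-spinon form factors of any operator acting on $m$ sites are reduced to at most $m$-fold integrals of determinants of single integrals, whatever the value of $N$. For the three components of the boundary spin the outer integral is evaluated. The $2n$-spinon form factors are then explicit combinations of infinite products, multiplied by a determinant of size $n-1$ which does not depend on the boundary field. In particular, the two-spinon form factors contain no integral.
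\end{abstract}

\section{Introduction}

The vertex operator approach (VOA) describes the massive XXZ spin chain directly in the thermodynamic limit \cite{JM}. For the half-infinite chain with a diagonal boundary, the vacuum and the correlation functions were obtained in \cite{JKKKM}, and the axioms for form factors in \cite{JKKMW}. Triangular boundaries were treated in \cite{BB,BK1}. Baseilhac and Kojima \cite{BK2} then gave multiple integral representations of the form factors for diagonal and triangular boundaries, and left the general boundary as an open problem.

Other results start from the finite chain. For diagonal boundaries they include correlation functions \cite{KKMNST}, the boundary spin matrix element between the two lowest states \cite{GDT}, and overlaps of ground states \cite{AKT}. For non-diagonal boundaries, elementary blocks of correlation functions are known under a constraint or for a special field at one end \cite{NT}. For unconstrained boundaries, expectation values of the boundary spin in a finite chain were recently expressed through the $Q$-function \cite{BBR}. As far as we know, \cite{BK2} remains the most general result on multi-spinon form factors of the massive half-infinite chain. It has two limitations. A triangular boundary term is not Hermitian, so a real transverse field is excluded. Also, the number of integrations grows linearly with the number $N$ of spinons.

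This paper removes both limitations. For a general boundary field we obtain:
\begin{itemize}
\item form factors of all operators on $m$ sites, as finite sums of at most $m$-fold integrals of determinants (Theorems 2 and 3);
\item form factors of $\sigma_1^z,\sigma_1^\pm$ with $2n$ spinons, as explicit functions times one field-independent determinant of size $n-1$ (Theorem 4).
\end{itemize}
To our knowledge these reductions are new even for a diagonal boundary. As in \cite{JKKKM,BK2}, the identification of the spin chain with its VOA model is assumed, and all statements are derived inside that model.

Several ingredients come from earlier work. Our vacuum is a twist of a Gaussian state, in the manner of the trigonometric vertex-face transformation \cite{BBB,Sto}. Gaussian boundary states of face models appear in \cite{MW,Hara}. The use of two free field representations, chosen by the sign of a height shift, goes back to \cite{LP}. Generating all components from one by exchange relations is standard for quantum Knizhnik-Zamolodchikov equations \cite{DZ}. Determinants and exact forms are familiar from bulk form factors \cite{Smi,NPT}. The main new step is to write the twisted vacuum and its dual as matrix-model integrals, which merge into a single determinant.

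Section 2 constructs the vacuum and the excited states. Section 3 treats arbitrary local operators, and Section 4 the boundary spin. Section 5 contains concluding remarks. Appendix A recalls the bosonization, Appendix B proves the reflection relations, and Appendix C lists the expectation values that are used.

\section{The half-infinite XXZ chain}

We write $(x;p)=\prod_{n\ge0}(1-p^nx)$, with several arguments denoting a product, and $[n]=(q^n-q^{-n})/(q-q^{-1})$. An exponent $\pm$ on a variable means a product over both signs. For instance $F(v^\pm)=F(v)F(1/v)$, and $F(v^\pm u^\pm)$ has four factors. An expression such as $1/q^2z$ means $1/(q^2z)$. We set
\begin{gather}
\theta_k(x)=(x,q^k/x;q^k),\qquad c(x)=\frac{(q^2x;q^4)}{(q^4x;q^4)},\qquad \varphi_0(z)=\frac{(q^6z^2;q^8)}{(q^8z^2;q^8)},\nonumber\\
C(x)=\prod_{n\ge0}c(q^{4n}x),\qquad D(z)=\prod_{n\ge0}\varphi_0(q^{2n}z).\nonumber
\end{gather}
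These functions satisfy
\begin{equation}\label{CD}
c(x)c(q^2x)=1-q^2x,\quad C(x)C(q^2x)=(q^2x;q^4),\quad D(z)D(q^2z)=C(q^4z^2).
\end{equation}

\subsection{Hamiltonian}

For $-1<q<0$ and $\Delta=(q+q^{-1})/2$ we consider
\begin{align}
H_B={}&-\frac12\sum_{k\ge1}\left(\sigma^x_{k+1}\sigma^x_k+\sigma^y_{k+1}\sigma^y_k+\Delta\sigma^z_{k+1}\sigma^z_k\right)\nonumber\\
&-\frac{1-q^2}{4q(1-a)(1-b)}\Big\{(1+a)(1+b)\sigma_1^z-4s\,\sigma_1^++\frac{4ab}{s}\sigma_1^-\Big\}.
\end{align}
The range $-1\le b<0<a<1$, $|s|^2=-ab$ gives all real fields with a nonzero transverse part and a nonnegative coefficient of $\sigma_1^z$. Below, $a,b,s$ are generic complex numbers. The upper triangular boundary is $b=0$, and the diagonal one is its limit $s\to0$.

\subsection{The transfer matrix}

The type I and type II vertex operators on the level one module $V(\Lambda_i)$ of $U_q(\widehat{sl_2})$ are written as
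\[
\Phi_\epsilon(\zeta)=\zeta^{\frac{1+\epsilon}2-i}\phi_\epsilon(z),\qquad \Psi^*_\mu(\xi)=\xi^{\frac{1-\mu}2-i}\psi_\mu(y),\qquad z=\zeta^2,\quad y=\xi^2,
\]
with $\phi_\epsilon,\psi_\mu$ as in Appendix A. We abbreviate $\phi=\phi_-$ and $\psi=\psi_-$. With $\Phi^*_\epsilon(\zeta)=\Phi_{-\epsilon}(-\zeta/q)$ and $g=(q^2;q^4)/(q^4;q^4)$, one has $g\sum_\epsilon\Phi_\epsilon^*(\zeta)\Phi_\epsilon(\zeta)=1$ \cite{JM}.

The general solution of the reflection equation \cite{dVG,GZ} can be written as
\begin{equation}
\begin{pmatrix}\zeta&0\\0&1\end{pmatrix}K(\zeta)\begin{pmatrix}\zeta&0\\0&1\end{pmatrix}
=\frac{\varphi(z)}{\varphi(1/z)}\,\frac{1-z\mathsf A}{1-\mathsf A/z},\qquad
\mathsf A=\begin{pmatrix}a+b&-s\\ab/s&0\end{pmatrix},
\end{equation}
where $\varphi(z)=\varphi_0(z)/(c(az)c(bz))$. For $b=0$ this is the matrix $K^{(+)}(\zeta;a,s)$ of \cite{BK2}. The transfer matrix
\[
T_B(\zeta)=g\sum_{\epsilon,\epsilon'}\Phi^*_\epsilon(1/\zeta)K_{\epsilon\epsilon'}(\zeta)\Phi_{\epsilon'}(\zeta)
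\]
satisfies $T_B'(1)=\frac{4q}{1-q^2}H_B+{\rm const}$.

We work in $V(\Lambda_0)$. Spin reversal sends $(a,b,s)$ to $(1/a,b,b/s)$ and gives the other sector. As in \cite{JKKKM}, the vacuum and its dual, with eigenvalue $1$, are defined by
\[
\sum_{\epsilon'}K_{\epsilon\epsilon'}(\zeta)\Phi_{\epsilon'}(\zeta)|B\rangle=\Phi_\epsilon(1/\zeta)|B\rangle,\qquad
\sum_\epsilon\langle B|\Phi^*_\epsilon(1/\zeta)K_{\epsilon\epsilon'}(\zeta)=\langle B|\Phi^*_{\epsilon'}(\zeta).
\]
Let $\{\lambda,\bar\lambda\}=\{a,b\}$. The matrix $\mathsf A$ has left eigenvector $(-\lambda,s)$ and right eigenvector $(s,\bar\lambda)^t$ with eigenvalue $\lambda$. The equations therefore say that, for both choices of $\lambda$,
\begin{equation}\label{refl}
\frac{(s\phi_--\lambda\phi_+)(z)\,|B\rangle}{(1-\lambda/z)\varphi(1/z)}
\qquad\text{and}\qquad
\frac{\langle B|\,(qs\phi_--\bar\lambda\phi_+)(1/q^2z)}{(1-\lambda/z)\varphi(1/z)}
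\end{equation}
are invariant under $z\to1/z$. We call an expression \emph{symmetric} if its components are Laurent polynomials with this invariance, and we require (\ref{refl}) to be symmetric.

\subsection{Vacuum, dual vacuum and scalar product}

Let $|G_0\rangle,\langle G_0|$ be the Gaussian vacua of \cite{JKKKM} at $r=0$. They have weight zero and satisfy (\ref{G}) below with $a=b=0$. With $P,Q$ as in Appendix A, put
\[
|G\rangle=e^{-P(a)+P(b/q^2)}|G_0\rangle,\qquad \langle G|=\langle G_0|e^{Q(1/a)-Q(1/q^2b)} .
\]
By (\ref{QP}) and (\ref{CD}),
\begin{equation}\label{G}
\begin{aligned}
e^{Q(z)}|G\rangle&=(1-b/z)\varphi(1/z)\,e^{P(1/z)}|G\rangle,\\
\langle G|e^{P(1/q^2z)}&=(1-a/z)\varphi(1/z)\,\langle G|e^{Q(z/q^2)}.
\end{aligned}
\end{equation}
In terms of the Chevalley generators $e=e_1$, $f=f_1$, define
\[
E(x)=\sum_{n\ge0}\frac{q^{-n(n-1)/2}}{[n]!}x^nf^n,\qquad
J=\sum_{n\ge0}j_ne^n,\qquad j_n=\frac{s^n}{[n]!\prod_{k=1}^n(aq^k-bq^{-k})},
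\]
and let $J^*$ be $J$ with $a$ and $b$ exchanged. These series terminate on each eigenspace of the homogeneous degree $\hat d$, which commutes with $e$ and $f$.

\medskip\noindent$\bullet$ {\bf Theorem 1.} {\it For the vectors
\begin{equation}\label{B}
|B\rangle=E(b/s)\,J\,|G\rangle,\qquad \langle B|=\langle G|\,J^*E(b/s)^{-1},
\end{equation}
the expressions (\ref{refl}) are symmetric. For $a\ne b$ these are the only such vectors with coefficient $1$ on the highest weight vector. In particular, they are unchanged when $a$ and $b$ are exchanged.}

\medskip
The proof is in Appendix B. Scalar products are defined by replacing $|B\rangle,\langle B|$ by $\rho^{\hat d}|B\rangle,\langle B|\rho^{\hat d}$, summing for small $\rho$, and continuing to $\rho=1$. For Gaussian states this gives the usual coherent state formulae. By weight, $\langle B|B\rangle=\langle G|G\rangle$, and Appendix C gives
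\begin{equation}\label{norm}
\langle B|B\rangle=\frac{(q^4a^2,q^4b^2;q^8)}{(q^6,q^2a^2,q^2b^2;q^8)}\,\frac{(ab;q^4)}{(q^2ab;q^4)}.
\end{equation}

\subsection{Excited states}

The $N$-spinon states are $\psi_{\mu_1}(y_1)\cdots\psi_{\mu_N}(y_N)|B\rangle$. Put $\hat\psi_\mu(y)=\psi_\mu(y)/\beta(y)$, where
\[
\beta(y)=\frac{(qa/y,\,qb/y;q^4)}{(a/qy,\,b/qy;q^4)}\,\frac{(y^{-2};q^8)}{(q^2y^{-2};q^8)}.
\]
We show in Appendix B that
\begin{multline}\label{IIrefl}
s(y-1/y)\,\hat\psi_+(y)|B\rangle=\Big\{\big(q-(a+b)y+ab/q\big)\hat\psi_-(y)\\
-q(1-a/qy)(1-b/qy)\hat\psi_-(1/y)\Big\}|B\rangle .
\end{multline}
With the regulator, the same relation holds in the variable $y/\rho$. We also recall the exchange relation \cite{JM}: for $\xi=\xi_1/\xi_2$,
\begin{multline}\label{IIex}
q(1-\xi^2)\Psi_+^*(\xi_2)\Psi^*_-(\xi_1)=-(1-q^2)\xi\,\Psi^*_-(\xi_2)\Psi^*_+(\xi_1)\\
-(1-q^2\xi^2)\kappa(\xi)\Psi_-^*(\xi_1)\Psi^*_+(\xi_2),
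\end{multline}
where $\kappa(\xi)=\xi\,c(\xi^{-2})/c(\xi^2)$.

Relation (\ref{IIex}) moves the rightmost index $+$ to the end of the product, and (\ref{IIrefl}) removes it. So every $N$-spinon state is an explicit finite combination of the states with all $\mu_l=-$, taken at permuted and inverted arguments. It is enough to compute this one component. The relations need $s\neq0$, and the diagonal case is reached by letting $s\to0$ afterwards.

\section{Form factors for a general boundary}

\subsection{Definition}

Up to explicit constants, the matrix units on the first $m$ sites are the products $\phi_{\epsilon_1}(z_1)\cdots\phi_{\epsilon_M}(z_M)$ with $M=2m$, $z_1=\dots=z_m=q^{-2}$ and $z_{m+1}=\dots=z_M=1$ \cite{JKKKM,BK2}. We keep the $z_j$ generic. For $N=2n$ we set
\[
\langle\mathcal O\rangle=\frac{\langle B|\mathcal O\,\psi(y_1)\cdots\psi(y_N)|B\rangle}{\langle B|B\rangle},\qquad
\dl\mathcal O\dr=\frac{\langle G|J^*\mathcal O\,\psi(y_1)\cdots\psi(y_N)J|G\rangle}{\langle G|G\rangle}.
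\]
Since $\psi$ commutes with $f$, we have $\langle\mathcal O\rangle=\dl E(b/s)^{-1}\mathcal O E(b/s)\dr$.

Put $t_l=qy_l$. The formulae are derived for $a,b$ small, $1<|z_j|<q^{-2}$ and $|t_l|=1$, with the $2N$ points $t_l,1/t_l$ distinct. As usual they are continued to other values, such as $|y_l|=1$, by deforming the contours.

\subsection{Integral representation}

{\it A basis of local operators.} For $\epsilon\in\{\pm1\}^M$ let
\[
d_j=-(\epsilon_{j+1}+\dots+\epsilon_M),\qquad x_j=q^{d_j}b/s,\qquad x_j'=q^{-d_j}a/s .
\]
Let $\hat x_j=x_j$ if $\epsilon_j=-$, and $\hat x_j=x_j'$ if $\epsilon_j=+$. Define
\[
\phi^{[\epsilon]}=(\phi_--\hat x_1\phi_+)(z_1)\cdots(\phi_--\hat x_M\phi_+)(z_M).
\]
Suppose that $x_j\ne x_j'$, which holds for all Hermitian non-diagonal boundaries and for $b=0\neq a$. Inverting one $2\times2$ matrix per factor, starting from the right, expresses any product of the $\phi_{\epsilon_j}(z_j)$ through the $\phi^{[\epsilon]}$.

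The operator $\phi^{[\epsilon]}$ is invariant under $(a,b,\epsilon)\to(b,a,-\epsilon)$. By Theorem 1 we may therefore assume $d_0=2d\ge0$. Then (\ref{E1}) and (\ref{E2}) give
\begin{equation}\label{twist}
E(b/s)^{-1}\phi^{[\epsilon]}E(b/s)=\prod_{i=1}^d\Big(1+(q^2-1)q^{2i-2}\frac bsf\Big)\,\tilde\phi_1(z_1)\cdots\tilde\phi_M(z_M).
\end{equation}
Here $\tilde\phi_j=\phi$ for $\epsilon_j=-$, and $\tilde\phi_j=\phi+(x_j-x_j')\phi f-(x_j/q-qx_j')f\phi$ for $\epsilon_j=+$.

Exactly $m$ factors in (\ref{twist}) contain $f$. Number them from left to right, so that the factor $i>d$ sits at a position $j_i$ with $\epsilon_{j_i}=+$. Write $f=q^2\oint\frac{dw}{2\pi\ii}X^-(q^2w)$ and move the currents to the left of all $\phi$'s by (\ref{NO}). The current in the $i$-th factor acquires the coefficient
\[
\varrho_i(w)=\begin{cases}(q^2-1)q^{2i-2}\,b/s,&i\le d,\\[3pt]
\displaystyle(1-q^2)\frac{x_jz_j-x_j'w}{q(w-z_j)}\prod_{j'<j}\frac{w-q^2z_{j'}}{q(w-z_{j'})},&i>d,\ j=j_i.\end{cases}
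\]

{\it The vacua as matrix integrals.} Put $\eta(v)=v+1/v$, $\eta_p=\eta(v_p)$, and
\[
Y(v)=e^{R^+(q^3v)+R^+(q^3/v)},\qquad Y^*(v)=e^{S^+(qv)+S^+(q/v)}.
\]
By (\ref{XG}), with $x_p=1/v_p$ and $t=q^{-2}$,
\begin{multline*}
e^l|G\rangle=a^lq^{3l^2}\oint\prod_{p=1}^l\frac{dv_p}{2\pi\ii v_p}\frac{1-v_p^{\pm2}}{1-av_p^\pm}Y(v_p)\prod_{p<p'}(\eta_p-\eta_{p'})^2\\
\times\Big\{\prod_p\frac{(1-x_p/a)(1-tbx_p)}{1-x_p^2}\prod_{p<p'}\frac{1-tx_px_{p'}^\pm}{1-x_px_{p'}^\pm}\Big\}e^{l\alpha}|G\rangle ,
\end{multline*}
where the contours are unit circles. Everything outside the braces is invariant under permutations and inversions of the $v_p$. By (\ref{Mac}), the sum of the braces over this group of order $2^l\,l!$ is $a^{-l}q^{-l^2}[l]!\prod_{k=1}^l(aq^k-bq^{-k})$. This cancels the denominator of $j_l$.

For $\langle G|e^l$ one uses $X^+(q/v_p)$ in the reverse order. The result is the same with $a\leftrightarrow b$ and $q^{-l^2}$ in place of $q^{3l^2}$. Hence
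\begin{equation}\label{MM}
\begin{aligned}
J|G\rangle&=\sum_{l\ge0}\frac{s^lq^{2l^2}}{l!}\oint\prod_{p=1}^l\frac{dv_p}{4\pi\ii v_p}\frac{1-v_p^{\pm2}}{1-av_p^\pm}\prod_{p<p'}(\eta_p-\eta_{p'})^2\prod_pY(v_p)\,e^{l\alpha}|G\rangle,\\
\langle G|J^*&=\sum_{l\ge0}\frac{s^lq^{-2l^2}}{l!}\oint\prod_{p=1}^l\frac{dv_p}{4\pi\ii v_p}\frac{1-v_p^{\pm2}}{1-bv_p^\pm}\prod_{p<p'}(\eta_p-\eta_{p'})^2\,\langle G|e^{l\alpha}\prod_pY^*(v_p).
\end{aligned}
\end{equation}
In particular, the components of these vectors are polynomials in $a,b,s$.

{\it Expectation values.} Consider the term of (\ref{twist}) in which the factors with labels in $S=\{i_1<\dots<i_k\}$ contribute a current. Take $l$ left variables from $\langle G|J^*$ and $l'$ right variables from $J|G\rangle$. Conservation of weight requires
\[
l+l'=L:=k+n-m .
\]
The dependence of the zero modes on $l'$ is
\[
\Big(q^{2k-6L}\prod_j z_j\prod_i w_i^{-2}\prod_{r=1}^N y_r^{-1}\Big)^{l'},
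\]
and $q^{2l'^2-2l^2}=q^{-2L^2}(q^{4L})^{l'}$. Both are products over the right variables.

Now apply Appendix C. The one-body factors (\ref{Y1}) cancel the denominators in (\ref{MM}). By (\ref{Y2}), any two of the $v$'s interact through the same function $(v^\pm v'^\pm;q^2)$, whether they are left or right variables. Left and right variables thus differ only by their measures, which are respectively
\begin{equation}\label{mu}
\begin{aligned}
d\mu_+(v)&=\frac{dv}{4\pi\ii v}(v^{\pm2};q^4)\frac{\prod_{j=1}^M\theta_4(q^2z_jv^\pm)}{\prod_{l=1}^N(t_lv^\pm,\,q^2v^\pm/t_l;q^4)},\\
d\mu_-(v)&=\frac{dv}{4\pi\ii v}(v^{\pm2};q^4)\frac{\prod_{j=1}^Mqz_j\,\theta_4(v^\pm/z_j)}{\prod_{l=1}^Nt_l\,(q^2t_lv^\pm,\,v^\pm/t_l;q^4)}.
\end{aligned}
\end{equation}
They do not depend on $a,b,s$. The contour $C_+$ of $\mu_+$ is the unit circle, indented so that each $t_l$ is inside and each $1/t_l$ outside. The contour $C_-$ of $\mu_-$ has the opposite indentations.

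The factors which do not involve the $v$'s are $\mathcal N W_S$. With $\Gamma_p(z,z')=C(q^{4-p}zz'^\pm)C(q^{-p}z'^\pm/z)$,
\begin{align}
\mathcal N={}&\prod_{j=1}^M(-q^3z_j)^{\lceil(M-N-j)/2\rceil}C(q^4)\,c(az_j)\,c(b/q^2z_j)\,D(q^2z_j)D(1/z_j)\nonumber\\
&\times\prod_{l=1}^N(-q^3y_l)^{\lceil(N-l)/2\rceil}\frac{C(q^2)D(y_l/q)D(1/q^3y_l)}{c(ay_l/q)\,c(b/q^3y_l)}\nonumber\\
&\times\frac{\prod_{j<j'}\Gamma_0(z_j,z_{j'})\prod_{l<l'}\Gamma_2(y_l,y_{l'})}{\prod_{j,l}\Gamma_1(z_j,y_l)},\label{N}\\
W_S={}&\prod_{r=1}^k\frac{q^2(q^2w_r)^{2(L-r)}\varrho_{i_r}(w_r)\,(q^4;q^2)\,\theta_4(q^2w_r^2)\prod_l\theta_4(qy_l^\pm/w_r)}{(1-aw_r)(1-b/w_r)\prod_j(q^4w_rz_j^\pm,\,q^2z_j^\pm/w_r;q^4)}\nonumber\\
&\times\prod_{r<r'}(q^2w_rw_{r'},\,q^4w_r/w_{r'},\,w_{r'}/w_r,\,q^2/w_rw_{r'};q^2).\label{W}
\end{align}

{\it Removal of the regulator.} For $\rho<1$ the same products occur, with powers of $\rho$ inserted in their elementary factors, and all contours are unit circles. The only denominators which vanish on these contours as $\rho\to1$ come from direct contractions. They are $(1-\rho t_lv^\pm)$ and $(1-\rho w_rv^\pm)$ for a left variable $v$, and $(1-\rho v^\pm/t_l)$ and $(1-\rho v^\pm/w_r)$ for a right variable.

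Fix $R<1$ close to $1$, and for $\rho>R$ move each $w_r$ to the circle $|w_r|=R$. This picks up residues at $w_r=\rho v$ and $w_r=\rho/v$ for the right variables $v$. In these residues the dangerous denominators containing $w_r$ cancel:
\begin{itemize}
\item For a left variable $v'$, they cancel against the direct contraction $(1-\rho^2v^\pm v'^\pm)$ of $Y^*(v')$ with $Y(v)$.
\item For right variables, they cancel against $(1-v^{\pm2})$, the factors $(\eta_p-\eta_{p'})^2$ and the zeros $1-w_{r'}/w_r$. These zeros also prevent two $w$'s from sitting at the same pole.
\end{itemize}
The remaining poles, near $t_l$ and $1/t_l$, are avoided by the indentations, which we take small compared with $1-R$. So we may set $\rho=1$.

\medskip\noindent$\bullet$ {\bf Theorem 2.} {\it For $d_0\ge0$,
\begin{gather}
\langle\phi^{[\epsilon]}\rangle=\mathcal N\sum_{S\subset\{1,\dots,m\},\ L\ge0}\big(s\,q^{-2L}(q^2;q^2)\big)^L\,\Upsilon_S,\label{main}\\
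\Upsilon_S=\frac1{L!}\sum_{\sigma\in\{\pm\}^L}\int\prod_{p=1}^Ld\mu_{\sigma_p}(v_p)\prod_{p<p'}(v_p^\pm v_{p'}^\pm;q^2)\oint\prod_{r=1}^k\frac{dw_r}{2\pi\ii}\frac{W_S(w)}{\prod_{r,p}\theta_2(w_rv_p^\pm)},\nonumber
\end{gather}
where $k=|S|$ and $L=k+n-m$. The contour of $w_r$ is the circle $|w_r|=R$ together with small circles around $v_p$ and $1/v_p$ for each $p$ with $\sigma_p=-$. For $d_0\le0$ the same formula holds with $(a,b,\epsilon)$ replaced by $(b,a,-\epsilon)$.}

\medskip
The derivation applies to $\dl\mathcal O\dr$ for any word $\mathcal O$ in $f$ and $\phi$, with the appropriate $\varrho_i$. It also allows $M$ and $N$ to be both odd, with $L=k+(N-M)/2$. Since $E(0)=1$, this covers the upper triangular form factors of \cite{BK2} in $V(\Lambda_0)$.

\subsection{Determinant representation}

Let $\vartheta_0(v)=\sum_{p\in\mathbb Z}q^{2p^2}v^{2p}$ and $\vartheta_1(v)=\sum_{p\in\mathbb Z}q^{2p(p+1)}v^{2p+1}$. Both are invariant under $v\to1/v$ and satisfy $\vartheta(q^2v)=(qv)^{-2}\vartheta(v)$. Jacobi's triple product gives
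\begin{gather*}
\{v,u\}:=v^{-1}\theta_2(vu^\pm)=\frac{\vartheta_1(v)\vartheta_0(u)-\vartheta_0(v)\vartheta_1(u)}{(q^2;q^2)^2},\\
(v^\pm u^\pm;q^2)=(\eta(v)-\eta(u))\{v,u\}.
\end{gather*}
So the interaction of the $v$'s is a product of two Vandermonde determinants. Write $\mu=\mu_++\mu_-$, each part with its own contour. Expanding both determinants (Andr\'eief's formula) gives
\begin{align}
\mathcal D_l[h]&:=\frac1{l!}\int\prod_{p=1}^ld\mu(v_p)h(v_p)\prod_{p<p'}(v_p^\pm v_{p'}^\pm;q^2)\nonumber\\
&=(q^2;q^2)^{-l(l-1)}\det_{1\le i,j\le l}\Big[\int d\mu\;h\,\eta^{i-1}\vartheta_1^{j-1}\vartheta_0^{l-j}\Big],\qquad \mathcal D_0=1.\label{D}
\end{align}

In $\Upsilon_S$, expand each $w$-contour into the circle and the residues. Denote by $u_1,\dots,u_p$ the variables at which some residue is taken. They carry the measure $\mu_-$, and there are $\binom Lp$ ways of choosing them. The other $L-p$ variables are summed freely over $\sigma$, and so produce (\ref{D}).

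\medskip\noindent$\bullet$ {\bf Theorem 3.} {\it In (\ref{main}),
\begin{gather*}
\Upsilon_S=\sum_{p=0}^{\min(k,L)}\frac1{p!}\sum_\pi\int\prod_{j=1}^pd\mu_-(u_j)\prod_{j<j'}(u_j^\pm u_{j'}^\pm;q^2)\;\mathcal I_\pi\Big[\frac{W_S(w)}{\prod_{r,j}\theta_2(w_ru_j^\pm)}\,\mathcal D_{L-p}[h]\Big],\\
h(v)=\frac{\prod_{j=1}^p(u_j^\pm v^\pm;q^2)}{\prod_{r=1}^k\theta_2(w_rv^\pm)}.
\end{gather*}
Here $\pi$ runs over the injections from a subset of $\{w_1,\dots,w_k\}$ into the points $u_j,1/u_j$ whose image contains $u_j$ or $1/u_j$ for every $j$. The operation $\mathcal I_\pi$ takes the residue of the first factor at these points and evaluates $h$ there. It integrates the other $w_r$ over $|w_r|=R$ with measure $dw_r/2\pi\ii$.}

\medskip
Each term has at most $k\le m$ integrations outside a determinant of size at most $n$. The number of terms is bounded in terms of $m$ alone.

\section{Form factors of the boundary spin}

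In this Section the outer integration is carried out for $m=1$ and $n\ge1$. The matrix units on the first site are
\[
\mathcal E_{+-}=-qg\,\phi_-\phi_-,\quad \mathcal E_{++}=-qg\,\phi_-\phi_+,\quad \mathcal E_{--}=g\,\phi_+\phi_-,\quad \mathcal E_{-+}=g\,\phi_+\phi_+,
\]
with arguments $(z_1,z_2)=(q^{-2},1)$.

\subsection{An exact form}

Put $\tau=\prod_lt_l$ and
\[
\mathcal A(v)=v^n\prod_{l=1}^{2n}(1-t_l/v),\qquad \mathcal P(\eta(v))=\frac{\mathcal A(v)-\mathcal A(1/v)}{v-1/v}.
\]
The polynomial $\mathcal P$ has degree $n-1$ and leading coefficient $1-\tau$.

Write $d\mu_\pm=\frac{dv}{4\pi\ii v}(v-1/v)\,\mathsf m_\pm(v)$. The functions $\mathsf m_\pm$ contain the factor $v^{-1}\theta_4(v^2)$ and are odd under $v\to1/v$. Let $h$ satisfy
\[
h(1/v)=h(v),\qquad h(q^2v)=(qv)^{-2(n-m-1)}h(v).
\]
We compare $\mathsf m_+\mathcal Ah$ at $q^2v$ with $\mathsf m_-\mathcal Ah$ at $v$. The factor $v^{-1}\theta_4(v^2)$ contributes $-(qv)^{-2}$, and the $z$-dependent factors contribute $(qv)^{-2m}$. The $t$-dependent factors, including $\mathcal A$, contribute $(qv)^{2n}$. Hence
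\begin{equation}\label{exact}
\begin{gathered}
(\mathsf m_+\mathcal Ah)(q^2v)=-(\mathsf m_-\mathcal Ah)(v),\\
\int d\mu\;\mathcal P\,h=\Big(\oint_{C_+}-\oint_{q^2C_-}\Big)\frac{dv}{2\pi\ii v}\,\mathsf m_+\mathcal Ah .
\end{gathered}
\end{equation}
The function $\mathsf m_+\mathcal A$ has no pole between the two contours. So the integral vanishes when $h$ is holomorphic. This has two consequences.

First, for $m=0$ a combination of the rows of $\mathcal D_n[1]$ vanishes. Thus $\langle1\rangle=0$, as orthogonality of eigenvectors requires, and $\langle\mathcal E_{++}\rangle=-\langle\mathcal E_{--}\rangle$.

Second, for $m=1$ and any constant $\eta_0$,
\begin{equation}\label{Heine}
\mathcal D_{n-1}[\eta_0-\eta]=\frac{\mathcal P(\eta_0)}{1-\tau}\,\mathcal D_{n-1}[1].
\end{equation}
Indeed, the left side is the determinant for $\mathcal D_{n-1}[1]$, bordered by the row $i=n$ and by the column $(\eta_0^{i-1})_{i=1}^n$. Replace its last row by the combination $\mathcal P/(1-\tau)$ of all rows. Only the corner entry of that row survives.

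\subsection{Factorization}

Let $m=1$. The word without $f$ gives
\[
\dl\phi\phi\dr=\mathcal N\big(sq^{-2(n-1)}(q^2;q^2)\big)^{n-1}\mathcal D_{n-1}[1].
\]
A word with one $f$ has $k=1$ and $L=n$. Its coefficient is $\varrho=1$ for $f\phi\phi$, and $\varrho=(w-q^2z_1)/(q(w-z_1))$ for $\phi f\phi$.

Lagrange interpolation for homogeneous polynomials in $(\vartheta_0,\vartheta_1)$ gives
\[
\frac1{\prod_p\{w,v_p\}}=\sum_{p=1}^n\frac{\vartheta_0(v_p)^{n-1}}{\vartheta_0(w)^{n-1}\{w,v_p\}\prod_{p'\ne p}\{v_p,v_{p'}\}} .
\]
In the $p$-th term, $w$ is coupled to $v=v_p$ only. The other $n-1$ variables give $\mathcal D_{n-1}[\eta(v)-\eta]$. By (\ref{Heine}),
\[
\Upsilon=\frac{\mathcal D_{n-1}[1]}{1-\tau}\int d\mu(v)\,\mathcal P(\eta(v))\oint\frac{dw}{2\pi\ii}W(w)h_w(v),\quad
h_w(v)=\frac{\vartheta_0(v)^{n-1}}{w^n\vartheta_0(w)^{n-1}\{w,v\}} .
\]
The $w$-contour is $|w|=R$ for $\mu_+$ and $|w|=1/R$ for $\mu_-$. Note that $\vartheta_0$ has no zero between these circles.

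The function $h_w$ has the quasi-periodicity required in (\ref{exact}). Move both contours $C_+$ and $q^2C_-$ to $|v|=|q|$. The two integrals over this circle cancel, because their integrand is holomorphic in $R\le|w|\le1/R$. The poles crossed are $v=w$ for $\mu_+$ and $v=q^2w$ for $\mu_-$. They contribute
\[
\frac{\mathsf m_+(w)\mathcal A(w)}{(q^2;q^2)^2w^{n-1}\theta_2(w^2)}\qquad\text{and}\qquad-\frac{\mathsf m_-(w)\mathcal A(w)}{(q^2;q^2)^2w^{n-1}\theta_2(w^2)} .
\]
Define
\begin{equation}
\omega_\lambda=\prod_{l=1}^{2n}\frac{(q^2\lambda t_l;q^4)}{(\lambda t_l;q^4)},\qquad
\bar\omega_\lambda=\prod_{l=1}^{2n}\frac{(q^2\lambda/t_l;q^4)}{(\lambda/t_l;q^4)},\qquad U(\lambda)=\frac{\omega_\lambda}{\bar\omega_\lambda}.
\end{equation}
Multiply the residues by (\ref{W}) and use $\theta_2(w^2)=\theta_4(w^2)\theta_4(q^2w^2)$. All theta functions cancel, and a word $\mathcal O$ with one $f$ gives
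\begin{gather}
\dl\mathcal O\dr=\frac{s\,\mathcal S}{(1-q^2)(1-\tau)}\,\dl\phi\phi\dr,\label{oneF}\\
\mathcal S=\oint_{|w|=R}\frac{dw}{2\pi\ii w}\frac{\tau\,\varrho\,Z_+\,U(w)}{(1-aw)(w-b)}-\oint_{|w|=1/R}\frac{dw}{2\pi\ii w}\frac{\varrho\,Z_-\,U(1/w)^{-1}}{(1-aw)(w-b)},\nonumber
\end{gather}
where
\[
Z_+=\prod_{j=1}^2c(wz_j^\pm),\qquad Z_-=\prod_{j=1}^2qz_j(1-w/z_j)\frac{c(1/q^2wz_j)}{c(z_j/w)} .
\]

Inside its contour the first integrand has poles only at $0$ and $b$. Outside its contour the second has poles only at $1/a$ and $\infty$. So we may shrink the first contour, enlarge the second, and put $(z_1,z_2)=(q^{-2},1)$.

At this point $Z_+=Z_-=(1-w)(1-q^2w)$. The function $r(w)=(1-q^2w)\varrho(w)$ equals $1-q^2w$ for $f\phi\phi$, and $q(1-w)$ for $\phi f\phi$. For $r=r_0+r_1w$ the four residues give
\begin{equation}\label{S}
\mathcal S[r]=\frac{\tau(1-b)\,r(b)\,U(b)}{b(1-ab)}-\frac{\tau r_0}b-\frac{r_1}a+\frac{(1-a)\,r(1/a)}{(1-ab)\,U(a)} .
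\end{equation}
At the same point, (\ref{N}) and (\ref{CD}) give $-qg\dl\phi\phi\dr=(1-\tau)\,\omega_a\bar\omega_b\,\mathcal F_n$, with
\begin{multline}\label{F}
\mathcal F_n=(-q)^{n^2}s^{n-1}\frac{(1-a)(1-b)}{1-\tau}(q^4;q^4)^2(q^2;q^2)^nC(q^2)^{2n}\\
\times\prod_{l=1}^{2n}\frac{y_l^{\lceil n-l/2\rceil}D(y_l/q)D(1/q^3y_l)}{\theta_4(qy_l^\pm)}\prod_{l<l'}\Gamma_2(y_l,y_{l'})\;\mathcal D_{n-1}[1].
\end{multline}
In $\mathcal D_{n-1}[1]$, the products over $j$ in both measures (\ref{mu}) now equal $\theta_2(v^\pm)$.

Let $x=b/s$. By (\ref{E1}), conjugation by $E(x)$ acts as follows:
\begin{align*}
\mathcal E_{--}-x\mathcal E_{-+}&\ \longmapsto\ g(\phi f\phi-qf\phi\phi),\\
\mathcal E_{+-}-x\mathcal E_{++}+q^2x(\mathcal E_{--}-x\mathcal E_{-+})&\ \longmapsto\ -qg\big(1+(q^2-1)xf\big)\phi\phi .
\end{align*}
Inserting (\ref{oneF}) and (\ref{S}), we find
\begin{equation}\label{two}
\begin{aligned}
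\Big\langle\mathcal E_{--}-\frac bs\mathcal E_{-+}\Big\rangle&=s\mathcal F_n\Big\{\frac{(1-b)\tau\omega_a\omega_b}{1-ab}-\frac{\omega_a\bar\omega_b}a+\frac{(1-a)\bar\omega_a\bar\omega_b}{a(1-ab)}\Big\},\\
\Big\langle\mathcal E_{+-}+\frac bs\mathcal E_{--}\Big\rangle&=\mathcal F_n\Big\{\omega_a\bar\omega_b-\frac{(1-b)\tau\omega_a\omega_b+b(1-a)\bar\omega_a\bar\omega_b}{1-ab}\Big\}.
\end{aligned}
\end{equation}
By Theorem 1 these equations also hold with $a\leftrightarrow b$, and $\mathcal F_n$ is invariant under this exchange. Solving the linear system gives the result of this Section.

\medskip\noindent$\bullet$ {\bf Theorem 4.} {\it For all $n\ge1$, the $2n$-spinon form factors of the boundary spin are
\begin{align*}
\langle\sigma_1^z\rangle&=2s\,\mathcal F_n\Big\{\frac{\omega_a\bar\omega_b-\bar\omega_a\omega_b}{a-b}+\frac{\bar\omega_a\bar\omega_b-\tau\omega_a\omega_b}{1-ab}\Big\},\\
\langle\sigma_1^+\rangle&=\mathcal F_n\Big\{\frac{a\,\omega_a\bar\omega_b-b\,\bar\omega_a\omega_b}{a-b}+\frac{ab\,\bar\omega_a\bar\omega_b-\tau\omega_a\omega_b}{1-ab}\Big\},\\
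\langle\sigma_1^-\rangle&=\frac{s^2\mathcal F_n}{ab}\Big\{\frac{a\,\bar\omega_a\omega_b-b\,\omega_a\bar\omega_b}{a-b}+\frac{ab\,\tau\omega_a\omega_b-\bar\omega_a\bar\omega_b}{1-ab}\Big\},
\end{align*}
with $\mathcal F_n$ given by (\ref{F}). The determinant $\mathcal D_{n-1}[1]$ does not depend on the boundary field, and it equals $1$ for $n=1$. The other spinon components follow from (\ref{IIrefl}) and (\ref{IIex}).}

\subsection{Checks and specializations}

The system (\ref{two}) and its image under $a\leftrightarrow b$ consist of four equations for three unknowns. Each of the two lines, combined with its image, determines $\langle\mathcal E_{--}\rangle$, and the two values agree. This tests the uniqueness in Theorem 1 against the explicit integration.

The apparent pole at $\tau=1$ is absent. For $n=1$ one then has $\omega_\lambda=\bar\omega_\lambda$, and all three braces vanish. For $n\ge2$ the degree of $\mathcal P$ drops, so $\mathcal D_{n-1}[1]$ vanishes by (\ref{exact}).

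Finally, take $b=0$ and $n=1$, and apply (\ref{IIrefl}) to $y_2$. The quotient $(1-\tau)\mathcal F_1/\beta(y_2)|_{a=0}$, where $a=0$ refers to $\beta$ only, is invariant under $y_2\to1/y_2$. So is $(1-ay_2/q)U(a)$. We obtain
\begin{multline}
\frac{\langle B|\sigma_1^z\,\psi_-(y_1)\psi_+(y_2)|B\rangle}{\langle B|B\rangle}\\
=\frac{2(1-a)\mathcal F_1}{a}\;\frac{(a-q^3y_1)\,\bar\omega_a+q^2y_1(q-ay_2)\,\omega_a}{1-q^2y_1/y_2}.
\end{multline}
This does not depend on $s$, as found in \cite{BK2} for weight-conserving components. It is therefore also the two-spinon form factor for the diagonal boundary with $r=a$, which is a double integral in \cite{BK2}.

\section{Concluding remarks}

For a general boundary field, the number of integrations outside the determinants is bounded by the size of the local operator and not by the number of spinons. For the boundary spin, the field enters only through explicit infinite products.

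The two-spinon formulae are the input needed for the leading contribution to the dynamical structure factor of the boundary spin. We have not addressed the completeness of the spinon states or the convergence of that expansion. For $m\ge2$ the outer integrals remain, and it would be interesting to know whether (\ref{exact}) reduces them further.

\appendix

\section{Bosonization of the vertex operators}

We use the conventions of \cite{JM,BK2}. The oscillators satisfy $[a_m,a_n]=\delta_{m+n,0}[2m][m]/m$, and the zero modes satisfy $[\partial,\alpha]=2$. Set
\[
P(z)=\sum_{n\ge1}\frac{a_{-n}}{[2n]}q^{7n/2}z^n,\qquad Q(z)=-\sum_{n\ge1}\frac{a_n}{[2n]}q^{-5n/2}z^{-n}.
\]
Then
\begin{equation}\label{QP}
e^{Q(z)}e^{P(z')}=c(z'/z)\,e^{P(z')}e^{Q(z)} .
\end{equation}
The currents are $X^\pm(u)=e^{R^\pm(u)}e^{S^\pm(u)}e^{\pm\alpha}u^{\pm\partial}$, where
\begin{align*}
R^+(q^3v)&=-R^-(q^2v)=P(v)+P(v/q^2),\\
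S^+(qv)&=-S^-(q^2v)=Q(v)+Q(v/q^2).
\end{align*}
The generators are $e=\oint\frac{du}{2\pi\ii}X^+(u)$ and $f=\oint\frac{du}{2\pi\ii}X^-(u)$. On $V(\Lambda_i)$,
\begin{align*}
\phi(z)&=e^{P(z)}e^{Q(z)}e^{\alpha/2}(-q^3z)^{(\partial+i)/2},&\phi_+&=\phi f-qf\phi,\\
\psi(y)&=e^{-P(y/q)}e^{-Q(qy)}e^{-\alpha/2}(-q^3y)^{(i-\partial)/2},&\psi_+&=e\psi-q^{-1}\psi e .
\end{align*}
The intertwining relations include
\begin{equation}\label{int}
\begin{gathered}
[\phi,e]=0,\qquad[\phi_+,e]=q^\partial\phi,\qquad\phi_+f=q^{-1}f\phi_+,\\
[f,\psi]=0,\qquad[f,\psi_+]=\psi q^{-\partial},\qquad e\psi_+=q\psi_+e .
\end{gathered}
\end{equation}
We also need the normal orderings
\begin{equation}\label{NO}
\phi(z)X^-(u)=\frac{:\!\phi(z)X^-(u)\!:}{q(u-q^2z)},\qquad X^-(u)\phi(z)=\frac{:\!\phi(z)X^-(u)\!:}{u-q^4z}.
\end{equation}
From (\ref{G}) and (\ref{QP}),
\begin{equation}\label{XG}
e^{S^\pm(q^3v)}|G\rangle=g_\pm(v)\,e^{R^\pm(q^3/v)}|G\rangle,\qquad
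\langle G|e^{R^\pm(q/v)}=g^*_\pm(v)\,\langle G|e^{S^\pm(qv)},
\end{equation}
where
\[
g_+(v)=\frac{(1-v^{-2})(1-b/q^2v)}{1-a/v},\qquad g_-(v)=\frac{(1-v^{-2})(1-qa/v)}{1-b/qv},
\]
and $g^*_\pm$ is $g_\pm$ with $a\leftrightarrow b$.

\section{Proof of the reflection relations}

{\it The twist.} By (\ref{int}), $\phi f^n=q^nf^n\phi+[n]f^{n-1}\phi_+$. Hence
\begin{equation}\label{E1}
\begin{gathered}
(\phi_--x\phi_+)E(x)=E(qx)\phi,\qquad\phi_+E(x)=E(x/q)\phi_+,\\
E(qx)=E(x/q)\big(1+(q-q^{-1})xf\big).
\end{gathered}
\end{equation}
Combining these three relations gives, for any $x'$,
\begin{equation}\label{E2}
(\phi_--x'\phi_+)E(x)=E(x/q)\big\{\phi+(x-x')\phi f-(x/q-qx')f\phi\big\}.
\end{equation}
From now on $x=b/s$.

\medskip
{\it The vector $|B\rangle$.} For $\lambda=b$, (\ref{E1}) gives $(s\phi_--b\phi_+)|B\rangle=sE(qx)J\phi(z)|G\rangle$. By (\ref{G}), this is $(1-b/z)\varphi(1/z)$ times a symmetric vector.

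For $\lambda=a$, (\ref{E2}) gives $(s\phi_--a\phi_+)|B\rangle=E(x/q)(s\phi-\chi)J|G\rangle$, where
\[
\chi=(a-b)\phi f-(aq-b/q)f\phi .
\]
On a vector of weight $h$, $[f,e^n]=-[n][h+n-1]e^{n-1}$. Therefore
\[
[\chi,e^n]|G\rangle=[n](aq^n-bq^{-n})e^{n-1}\phi|G\rangle ,
\]
and the definition of $j_n$ gives $(s\phi-\chi)J|G\rangle=-J\chi|G\rangle$. By (\ref{G}), (\ref{NO}) and (\ref{XG}),
\begin{equation}\label{chi}
\chi(z)|G\rangle=(1-b/z)\varphi(1/z)\oint\frac{dv}{2\pi\ii}\Big\{\frac{a-b}{qv-z}-\frac{aq-b/q}{v-qz}\Big\}\frac{g_-(v)\,\mathsf u(z,v)}{1-q/zv},
\end{equation}
where
\[
\mathsf u=e^{P(z)+P(1/z)+R^-(q^3v)+R^-(q^3/v)}e^{-\alpha/2}|G\rangle
\]
is symmetric in $z$ and in $v$. For $|z|=1$ and $|b|<|q|$, the contour is the unit circle.

Put $\ell(v)=aqv+b/qv$ and $\Pi(v)=(a/z+bz-\ell(v))(1+ab-\ell(1/v))$. The integrand equals
\[
\frac{dv}{2\pi\ii v}\,\frac{(q^2-1)(v-1/v)\,\Pi(v)\,\mathsf u}{(1-qz^\pm v^\pm)(1-bv^\pm/q)} .
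\]
Average it over $v\to1/v$, using
\[
\Pi(v)-\Pi(1/v)=-(aq-b/q)(v-1/v)(1-a/z)(1-bz).
\]
This shows that $\chi(z)|G\rangle/((1-a/z)\varphi(1/z))$ is a constant times
\[
(1-bz^\pm)\oint\frac{dv}{2\pi\ii v}\frac{(v-1/v)^2\,\mathsf u}{(1-qz^\pm v^\pm)(1-bv^\pm/q)} .
\]
The components are rational in $z$ and invariant under $z\to1/z$. The pinches at $v=\pm1$ are removed by $(v-1/v)^2$. The simple poles at $z=b$ and $z=1/b$ are removed by the prefactor. So the expression is symmetric.

\medskip
{\it The vector $\langle B|$.} For $\lambda=a$, (\ref{E1}) gives $\langle B|(qs\phi_--b\phi_+)=qs\langle G|\phi J^*E(x/q)^{-1}$, and (\ref{G}) applies.

For $\lambda=b$, use (\ref{E2}) with $(x,x')$ replaced by $(qx,a/qs)$. It gives
\[
\langle B|(qs\phi_--a\phi_+)=q\langle G|J^*(s\phi-\chi^*)E(qx)^{-1},\qquad \chi^*=(b-a)f\phi-(bq-a/q)\phi f .
\]
Since $\langle G|[e^n,\chi^*]=[n](bq^n-aq^{-n})\langle G|\phi\,e^{n-1}$, we get $\langle G|J^*(s\phi-\chi^*)=-\langle G|\chi^*J^*$. Compute $\langle G|\chi^*(1/q^2z)$ with the current $X^-(q/v)$. The result is (\ref{chi}) with $a\leftrightarrow b$, and with $\mathsf u$ replaced by a dual vector which is symmetric in $z$ and in $v$. The same averaging finishes the proof of existence.

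\medskip
{\it Uniqueness.} Let $\mathsf v$ be the lowest homogeneous component of a nonzero solution, of degree $d$. The coefficient of $z^n$ in $\phi_\epsilon(z)$ raises the degree by $n$. So the degree $k$ part of the first expression in (\ref{refl}) is $O(z^{k-d})$ at infinity. Being symmetric, it vanishes for $k<d$. Since $a\neq b$, both $\phi_+(z)\mathsf v$ and $\phi_-(z)\mathsf v$ are regular at $z=0$.

By (\ref{int}), the vectors with this regularity form an integrable module over $e,f,q^\partial$. For such a vector of weight $2n$, the expression $z^ne^{Q(z)}\mathsf v$ is regular, so $n\ge0$. The module therefore has weight zero only. Then $e^{Q(z)}\mathsf v=\mathsf v$, so $\mathsf v$ is annihilated by all $a_n$ with $n>0$ and is a multiple of the highest weight vector. Applying this to the difference of two normalized solutions proves uniqueness.

For the dual vector, the lowest component $\mathsf v^*$ is such that $\mathsf v^*\phi_\pm(z)$ has no positive powers of $z$. The same argument applies with $e^{P(z)}$ in place of $e^{Q(z)}$. This proves Theorem 1.

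\medskip
{\it Type II operators.} By (\ref{int}),
\[
\psi_+E(x)=E(x)(\psi_+-x\psi q^{-\partial}),\qquad\psi e^n=q^ne^n\psi-q[n]e^{n-1}\psi_+ .
\]
In $(a\psi_-+s\psi_+)|B\rangle$, the terms containing $\psi_+$ cancel by the definition of $j_n$. This leaves
\[
(a\psi_-+s\psi_+)(y)|B\rangle=E(x)\sum_nj_n(aq^n-bq^{-n})e^n\,\psi(y)|G\rangle .
\]
By (\ref{G}),
\[
\psi(y)|G\rangle=(1-a/qy)\beta(y)\,e^{-P(y/q)-P(1/qy)}e^{-\alpha/2}|G\rangle .
\]
So $(1-\lambda y/q)(\lambda\hat\psi_-+s\hat\psi_+)(y)|B\rangle$ is invariant under $y\to1/y$ for $\lambda=a$. By Theorem 1 it is also invariant for $\lambda=b$. Eliminating $\hat\psi_+(1/y)$ between these two relations gives (\ref{IIrefl}).

\section{Convenient formulae}

Let $\langle\,\cdot\,\rangle_G=\langle G|\cdot|G\rangle/\langle G|G\rangle$. The expectation value of a product of exponentials of $P$ and $Q$ is a product of one-body and two-body factors \cite{JKKKM}. They are obtained by applying the two relations (\ref{G}) alternately. The one-body factors are
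\[
\langle e^{P(z)}\rangle_G=c(az)D(q^2z),\qquad\langle e^{Q(z)}\rangle_G=c(b/q^2z)D(1/z).
\]
The two-body factors for the ordered pairs are
\[
\begin{array}{llll}
P(z)P(z'):&C(q^4zz'),\qquad&P(z)Q(z'):&C(q^4z/z'),\\
Q(z)P(z'):&C(z'/z),&Q(z)Q(z'):&C(1/zz').
\end{array}
\]
Changing the sign of one exponent inverts a two-body factor. The one-body factors of $e^{-P}$ and $e^{-Q}$ follow from $e^Pe^{-P}=e^Qe^{-Q}=1$.

These rules and (\ref{CD}) give (\ref{N}) and (\ref{W}). They also give
\begin{equation}\label{Y1}
\langle Y(v)\rangle_G=(q^2;q^2)(q^4v^{\pm2};q^4)(1-av^\pm),
\end{equation}
and the same formula for $Y^*(v)$ with $b$ in place of $a$. The two-body factors among $Y$ and $Y^*$ are
\begin{equation}\label{Y2}
Y(v)Y(u),\ Y^*(v)Y^*(u):\ \ (q^2v^\pm u^\pm;q^2),\qquad Y^*(v)Y(u):\ \ (v^\pm u^\pm;q^2).
\end{equation}
Note that $(v^\pm u^\pm;q^2)=(\eta(v)-\eta(u))^2(q^2v^\pm u^\pm;q^2)$. The two-body factors with the other operators are, for $t=qy$,
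\[
\begin{array}{c|c|c}
&Y^*(v)\text{ on the left}&Y(v)\text{ on the right}\\\hline
\phi(z)&\theta_4(q^2zv^\pm)&\theta_4(v^\pm/z)\\
\psi(y)&(tv^\pm,\,q^2v^\pm/t;q^4)^{-1}&(q^2tv^\pm,\,v^\pm/t;q^4)^{-1}\\
X^-(q^2w)&\theta_2(wv^\pm)^{-1}&w^2\,\theta_2(wv^\pm)^{-1}
\end{array}
\]

For $b=0$ the norm is $(q^4a^2;q^8)/(q^6,q^2a^2;q^8)$ \cite{JKKKM}. For general $b$ it is multiplied by the expectation value of $e^{-Q(1/q^2b)}e^{P(b/q^2)}$ between the $b=0$ states. This expectation value is $c(ab/q^2)/\varphi_0(b/q^2)$, which gives (\ref{norm}).

Finally, we used Macdonald's identity \cite{Mac} in the form
\begin{equation}\label{Mac}
\sum\prod_{p=1}^l\frac{(1-Ax_p)(1-Bx_p)}{1-x_p^2}\prod_{p<p'}\frac{1-tx_px_{p'}^\pm}{1-x_px_{p'}^\pm}=\prod_{k=1}^l\frac{(1-t^k)(1-ABt^{k-1})}{1-t},
\end{equation}
where the sum is over all permutations and inversions of the $x_p$. It follows by induction on $l$. The sum over the choice of the first variable is evaluated by the residue theorem for
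\[
\frac{(1-Ax)(1-Bx)}{x(1-tx^2)}\prod_{p=1}^l\frac{1-txx_p^\pm}{1-xx_p^\pm},
\]
and equals $(1-t^l)(1-ABt^{l-1})/(1-t)$.

\end{document}
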